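\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{assumption}{Assumption (M)}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[A Peierls Argument for Continuum Ferromagnets]{A Peierls Argument for
Continuum Ferromagnets with Unbounded Spins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A gas of particles in $\mathbb{R}^d$, $d\geq 2$, carrying real spins is
considered. The positions interact through a strongly superstable potential
with short-range repulsion, and the spins through a ferromagnetic potential of
finite range. By a theorem of Daletskii, Kondratiev and Kozitsky, this system
has at least two tempered Gibbs measures when the activity is large. A short
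proof is given under the same assumptions. It uses Griffiths' inequality and
Peierls' argument on the square lattice, and needs no percolation theory. The
Gibbs measures themselves are constructed in the course of the proof.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem and its background}

A phase transition in an infinite system of particles means that one family of
conditional probabilities admits several Gibbs measures. For lattice
ferromagnets, the classical way to prove this is the contour argument of
Peierls \cite{Pe}. In a ferrofluid there is no lattice on which to draw
contours, and the spins act back on the positions. Spontaneous magnetization
of such a fluid was established in \cite{GG} for Ising spins and a hard core,
and in \cite{RZ} for bounded continuous spins. Georgii and H\"aggstr\"om
\cite{GH} treated continuum Potts models by a random-cluster representation.
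Unbounded spins were reached by Daletskii, Kondratiev and Kozitsky \cite{DKK},
whose theorem is the subject of this paper.

The proof in \cite{DKK} is a chain of comparisons. Wells' inequality replaces
the spins by Ising ones. A result of \cite{H} replaces these by bond
percolation on a random geometric graph. That model is compared with site-bond
percolation on $\mathbb{Z}^d$ by means of Holley's theorem and connectivity
estimates for random graphs, and then with site percolation. The existence of
the Gibbs measures, together with the moment bounds needed to pass to the
limit, is imported from \cite{CDKP}. Our aim is to replace this chain by a
single comparison, and to import no existence theorem.

\subsection{Outline of the paper}

Place a ball at each site of a square lattice. At large activity, most balls
contain many particles whose spins are not small. Pick one such particle in
each ball as its leader, and use the others only as links between neighbouring
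leaders. By Griffiths' inequality, all remaining couplings can be erased. The
links can then be summed out exactly, and $m$ parallel links produce a coupling
proportional to $m$. Thus the leaders form a slightly diluted planar Ising
model at low temperature, to which Peierls' argument applies. The order
parameter is the sign of a leader. Since it is bounded, it passes to the
infinite-volume limit without any moment estimate.

The ingredients have well-known sources. Summing out a link is the decoration
transformation, see \cite{F}, and contour estimates for diluted ferromagnets go
back to \cite{GL}. Conditioning on the moduli of real spins is a standard
device. The particle insertion in the proof of Lemma \ref{full} follows
\cite{GH,DKK}, and the use of Young's inequality in Lemma \ref{stab} follows
\cite{CDKP}. The limit is taken by the entropy method of \cite{GZ,GH}, here
reduced to Jensen's inequality. That method was extended to unbounded marks in
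\cite{RZa}, and to regular interactions of infinite range in \cite{DV}.

Sections \ref{S2} and \ref{S3} contain the notation, the model and the theorem.
The proof of the phase transition occupies Section \ref{S4}. Section \ref{S5}
constructs the limiting measure, and so takes over the role played by
\cite{CDKP} in \cite{DKK}.

\section{Marked configuration spaces}\label{S2}

\subsection{Configurations and the reference measure}

For a Borel set $\Delta\subset\mathbb{R}^d$, let $\Gamma(\Delta)$ be the space
of locally finite sets $\gamma\subset\Delta$ with a spin
$\sigma_x\in\mathbb{R}$ attached to each $x\in\gamma$. It carries the usual
$\sigma$-algebra, and $\Gamma:=\Gamma(\mathbb{R}^d)$. We write $\gamma_\Delta$
for the restriction of $\gamma$ to $\Delta$, and $N(\gamma)$ for the number of
particles. A measurable function is \emph{local} if it depends only on
$\gamma_\Delta$ for some bounded $\Delta$. Integrals are written $\mu(f)$, and
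$|\cdot|$ applied to a set is its volume or, in $\mathbb{Z}^d$, its
cardinality.

Given an activity $z>0$, a probability measure $\chi$ on $\mathbb{R}$ and a
bounded $\Delta$, the Lebesgue--Poisson measure on $\Gamma(\Delta)$ is
\[
\lambda_\Delta(f)=f(\emptyset)+\sum_{j\geq1}\frac{z^j}{j!}
\int_{(\Delta\times\mathbb{R})^j}f\bigl(\{(x_i,s_i)\}_{i\leq j}\bigr)
\prod_{i\leq j}dx_i\,\chi(ds_i).
\]
It has mass $e^{z|\Delta|}$ and factorizes over disjoint sets.

\subsection{Tempered configurations}

For $l>0$ and $k\in\mathbb{Z}^d$, let $\Xi_k=lk+[-l/2,l/2)^d$ and
$\gamma_k=\gamma_{\Xi_k}$. Fix integers $v>2$ and $w\geq 2(v-1)/(v-2)$. A
configuration $\gamma$ is \emph{tempered} if
\begin{equation}\label{temp}
\sup_{k\in\mathbb{Z}^d}e^{-\alpha|k|}\Bigl(N(\gamma_k)^v+
\sum_{x\in\gamma_k}|\sigma_x|^w\Bigr)<\infty\qquad\text{for all }\alpha>0.
\end{equation}
A probability measure is tempered if it is carried by such configurations.

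\section{The model and the theorem}\label{S3}

\subsection{The interaction}

Let $\Phi:\mathbb{R}^d\to\mathbb{R}\cup\{+\infty\}$ and
$\phi:\mathbb{R}^d\to[0,\infty)$ be even measurable functions, and put
$\Phi_\pm=\max\{\pm\Phi,0\}$. The energy of a finite configuration is
\[
U(\gamma)=\sum_{\{x,y\}\subset\gamma}\Psi_{xy},\qquad
\Psi_{xy}=\Phi(x-y)-\phi(x-y)\sigma_x\sigma_y .
\]
The hypotheses are those of \cite{DKK}.

\begin{assumption}\mbox{}
\begin{enumerate}
\item For some $r>0$, $\Phi_+$ vanishes on $\{|x|>r\}$.
\item $\Phi_+$ is integrable outside every neighbourhood of the origin.
\item $\Phi$ is bounded below, and there are $\epsilon,A_\Phi,B_\Phi>0$ such
that, for all finite $\gamma$,
\[
\sum_{\{x,y\}\subset\gamma}\Phi(x-y)\geq
A_\Phi\sum_kN(\gamma_k)^{v+\epsilon}-B_\Phi N(\gamma).
\]
\item $\phi$ is bounded, $\phi\geq\phi_*>0$ on $\{|x|\leq R\}$, and $\phi=0$
elsewhere.
\item $\chi$ is symmetric, $\chi(\{0\})<1$, and
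$\int e^{\varkappa|s|^u}\chi(ds)<\infty$ for some $\varkappa>0$, $u>w$.
\item $r<R/4$.
\end{enumerate}
\end{assumption}

A cell of one size is covered by boundedly many cells of any other size. Hence
neither (\ref{temp}) nor the validity of (3) depends on $l$, and we take
$l=R/2$.

\subsection{Main result}

For a bounded Borel set $\Delta$, $\eta\in\Gamma(\Delta)$ and
$\xi\in\Gamma(\Delta^c)$, put
\[
U(\eta|\xi)=U(\eta)+\sum_{x\in\eta}\sum_{y\in\xi}\Psi_{xy},\qquad
Z_\Delta(\xi)=\int e^{-U(\eta|\xi)}\lambda_\Delta(d\eta)\geq1 .
\]
Only finitely many terms of $U(\eta|\xi)$ are positive. We give it the value
$+\infty$ if one of its terms is $+\infty$.

\begin{definition}
A probability measure $\nu$ on $\Gamma$ is a \emph{Gibbs measure} if it
satisfies the Dobrushin--Lanford--Ruelle (DLR) equations: for every bounded
Borel $\Delta$ and $\nu$-almost every $\xi=\gamma_{\Delta^c}$, one has
$Z_\Delta(\xi)<\infty$, and the conditional law of $\gamma_\Delta$ given $\xi$
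is $Z_\Delta(\xi)^{-1}e^{-U(\eta|\xi)}\lambda_\Delta(d\eta)$.
\end{definition}

\begin{theorem}[\cite{DKK}]\label{main}
Under Assumption (M) with $d\geq2$, there is $z_c>0$ such that for every
$z>z_c$ there are at least two tempered Gibbs measures.
\end{theorem}

\begin{remark}
We prove the theorem in the full generality of (M), which needs care at two
points. First, (M) allows $\Phi_-$ to have infinite range, whereas the
existence theorem of \cite{CDKP} assumes finite range. Subsection \ref{tailsec}
serves only to cover this case. Second, the cubes used in \cite{DKK} have side
$R/(2\sqrt d)$, which leaves room for inserting a particle only if
$r<R/(4\sqrt d)$. The balls used below work for all $r<R/4$.
\end{remark}

\subsection{Finite-volume states}

Fix $a>0$ with $\beta:=\chi(\{|s|\geq a\})>0$, and put $h=\phi_*a$. Let
$V_n=\{-n,\dots,n\}^d$ and $\Lambda_n=\bigcup_{k\in V_n}\Xi_k$. For $n\geq 1$,
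we break the symmetry by a field acting in the outer layer
$\partial_n=\Lambda_n\setminus\Lambda_{n-1}$:
\begin{equation}\label{mu}
\mu_n(d\gamma)=\frac1{Z_n}\exp\Bigl(-U(\gamma)+
h\sum_{x\in\gamma_{\partial_n}}\sigma_x\Bigr)\lambda_{\Lambda_n}(d\gamma).
\end{equation}
The empty configuration gives $Z_n\geq1$. The next lemma and (5) give
$Z_n<\infty$.

\begin{lemma}\label{stab}
There is a constant $C$ such that, for all finite $\gamma$,
\[
-U(\gamma)+h\sum_{x\in\gamma}|\sigma_x|\leq\sum_{x\in\gamma}C(1+|\sigma_x|^w).
\]
\end{lemma}

\begin{proof}
Let $n_x$ be the number of particles within distance $R$ of $x$. The spin part
of $-U$ is at most $\|\phi\|_\infty\sum_xn_x\sigma_x^2$. For any
$\varepsilon>0$, Young's inequality gives
$n_x\sigma_x^2\leq\varepsilon n_x^{v-1}+C_\varepsilon|\sigma_x|^{2(v-1)/(v-2)}$.
A ball of radius $R$ meets boundedly many cells, so
$\sum_xn_x^{v-1}\leq C'\sum_kN(\gamma_k)^v$. Take
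$\varepsilon=A_\Phi/(C'\|\phi\|_\infty)$ and apply (3).
\end{proof}

\section{Proof of the main result}\label{S4}

\subsection{Proof of Theorem \ref{main}}

Put $J=\phi_*a^2$ and fix $m\in\mathbb{N}$ such that
\[
\delta:=(\cosh 2J)^{-m}\leq 1/100 .
\]
Let $B_k\subset\Xi_k$ be the open ball with centre $lk$ and radius $R/4$. If
$|i-j|=1$, any two points of $B_i\cup B_j$ are within distance $R$.

Call a particle $x$ \emph{strong} if $|\sigma_x|\geq a$. Call a ball
\emph{full} if it contains more than $4m$ strong particles. The \emph{leader}
of a full ball is its strong particle with the lexicographically first
position. Let $M_k(\gamma)$ be the sign of the spin of the leader of $B_k$, and
let $M_k(\gamma)=0$ if $B_k$ is not full.

\begin{lemma}\label{magn}
There is $z_c>0$ such that $\mu_n(M_k)\geq1/2$ for all $z>z_c$, $n\geq1$ and
$k\in V_n$.
\end{lemma}

Let $\theta_k$ be the translation of configurations by $-lk$, and set
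\[
\nu_n=\frac1{|V_n|}\sum_{k\in V_n}\mu_{2n}\circ\theta_k^{-1}.
\]

\begin{lemma}\label{limit}
For every $z>0$ there is a tempered Gibbs measure $\nu$ such that, along a
subsequence, $\nu_n(f)\to\nu(f)$ for all bounded local $f$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
The function $M_0$ is bounded and local, and $M_0\circ\theta_k=M_k$. For
$z>z_c$, the two lemmas therefore give a tempered Gibbs measure with
$\nu(M_0)\geq1/2$. Reversing all spins preserves $U$, $\lambda_\Delta$ and
(\ref{temp}), and changes the sign of $M_0$. So it maps $\nu$ to a different
tempered Gibbs measure.
\end{proof}

\subsection{Proof of Lemma \ref{magn}}

We use Griffiths' inequality \cite{Gr,KS} in the following form. For finitely
many variables $\tau_x=\pm1$ with weight
$\exp(\sum J_{xy}\tau_x\tau_y+\sum h_x\tau_x)$, where all $J_{xy},h_x\geq0$,
the mean of each $\tau_x$ is nondecreasing in every coupling and every field.
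We also need the next statement, proved in Subsection \ref{fullsec}.

\begin{lemma}\label{full}
There is $z_c>0$ such that, for all $z>z_c$, $n\geq1$ and $k\in V_n$,
\[
\mu_n\bigl(B_k\text{ is not full}\bigm|\gamma_{B_k^c}\bigr)\leq\delta^4
\qquad\text{almost surely.}
\]
\end{lemma}

Fix such $z$, $n$ and $k$. Identify with $\mathbb{Z}^2$ the lattice plane
through $k$ in the first two coordinate directions, and let $\mathsf W$ be its
intersection with $V_n$. A \emph{bond} is a pair of nearest neighbours in this
plane with at least one end in $\mathsf W$. A bond is \emph{good} if $B_j$ is
full for each of its ends $j\in\mathsf W$.

\smallskip\noindent\emph{Reduction to the square lattice.}
Condition on all positions and all moduli $|\sigma_x|$. This determines the
strong particles, the leaders and the good bonds. As $\chi$ is symmetric, the
signs $\tau_x$ of the nonzero spins form an Ising ferromagnet with couplings
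$\phi(x-y)|\sigma_x||\sigma_y|$ and with fields $h|\sigma_x|$ in $\partial_n$.

For each good bond $\{i,j\}$, choose an end $i\in\mathsf W$ and assign to the
bond $m$ strong particles of $B_i$ other than the leader. We call them its
\emph{links}. Since a site has four bonds, no particle need be used twice. Each
link has coupling at least $J$ to the leader of $B_i$. If $j\in\mathsf W$, it
also has coupling at least $J$ to the leader of $B_j$. If $j\notin\mathsf W$,
then $B_i\subset\partial_n$, and the link feels a field of at least $ha=J$.
Lower these couplings and fields to $J$, and all others to zero. By Griffiths'
inequality, the conditional mean of $M_k$ does not increase.

For $j\in\mathsf W$, let $\omega_j$ be the sign of the leader of $B_j$ if this
ball is full, and an auxiliary independent fair sign otherwise. Put
$\omega_j=1$ for $j\notin\mathsf W$. In the reduced system $M_k$ and $\omega_k$
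have the same mean. Summing over the sign of one link of $\{i,j\}$ gives the
factor $2\cosh(J(\omega_i+\omega_j))$. Hence the law of $\omega$ is
proportional to
\[
\prod_{e=\{i,j\}:\ \omega_i\neq\omega_j}q_e,\qquad
q_e=\begin{cases}\delta&\text{if the bond $e$ is good},\\
1&\text{otherwise.}\end{cases}
\]

\smallskip\noindent\emph{The contour estimate.}
A \emph{contour} is the set of bonds crossed by a circuit of the dual lattice
that surrounds $k$ and crosses bonds only. The sites inside such a circuit lie
in $\mathsf W$. There are at most $p3^p$ contours with $p$ bonds, and $p\geq4$.
If $\omega_k=-1$, there is a contour $\mathsf C$ with $\omega_i\neq\omega_j$
for all $\{i,j\}\in\mathsf C$. Reversing $\omega$ inside $\mathsf C$ shows
that, for a given $\mathsf C$, this event has probability at most
$\prod_{e\in\mathsf C}q_e$. Removing the conditioning, we get
\begin{equation}\label{peierls}
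\mu_n(M_k)\geq1-2\sum_{\mathsf C}\mu_n\Bigl(\prod_{e\in\mathsf C}q_e\Bigr).
\end{equation}
Let $\mathsf C$ have $p$ bonds, and let $\mathsf A$ be the set of their ends in
$\mathsf W$, so that $|\mathsf A|\leq2p$. A ball that is not full spoils at
most four bonds. Therefore
\[
\prod_{e\in\mathsf C}q_e\leq\delta^p\prod_{j\in\mathsf A}
\bigl(1+\delta^{-4}\mathbf 1\{B_j\text{ is not full}\}\bigr).
\]
By Lemma \ref{full}, the $j$-th factor has conditional mean at most $2$ given
$\gamma_{B_j^c}$, and $\gamma_{B_j^c}$ determines all the other factors.
Removing the factors one at a time, we bound the mean of the right-hand side by
$(4\delta)^p$. Now (\ref{peierls}) yields
\[
\mu_n(M_k)\geq1-2\sum_{p\geq4}p(12\delta)^p>1/2 .
\]
This proves Lemma \ref{magn}. \qed

\subsection{Proof of Lemma \ref{full}}\label{fullsec}

Choose $K$ so large that a binomial variable with parameters $K$ and $\beta$ is
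at most $4m$ with probability at most $\delta^4/2$. Throughout, we condition on
$\gamma_{B_k^c}$.

\smallskip\noindent\emph{There are many particles.}
Let $p_j$ be the probability that $B_k$ contains exactly $j$ particles. Let $D$
be the open ball concentric with $B_k$ of radius $R/4-r>0$. By (1) and (2),
$\Phi_+$ has bounded support and is finite almost everywhere. So there is $t>0$
with $|\{\Phi>t\}|\leq|D|/(2K)$.

Suppose $B_k$ contains $j<K$ particles. For $x$ in a subset of $D$ of volume at
least $|D|/2$, each of these particles $y$ satisfies $\Phi(x-y)\leq t$. The
particles outside $B_k$ are farther than $r$ from $x$, and satisfy
$\Phi(x-y)\leq0$. Inserting a particle with spin $s$ at such a point multiplies
the weight in (\ref{mu}) by at least $e^{-Kt}e^{bs}$, where $b\in\mathbb{R}$
does not depend on $s$. By symmetry, $\int e^{bs}\chi(ds)\geq1$. Hence
\[
(j+1)p_{j+1}\geq zc_*p_j\quad(j<K),\qquad c_*:=e^{-Kt}|D|/2 .
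\]
Summing over $j<K$ gives $zc_*\sum_{j<K}p_j\leq K$. Thus, for
$z>z_c:=2K/(c_*\delta^4)$, there are fewer than $K$ particles in $B_k$ with
probability at most $\delta^4/2$.

\smallskip\noindent\emph{Many of them are strong.}
Given all positions and all other spins, the law of $\sigma_x$ is proportional
to $e^{bs}\chi(ds)$ for some $b\in\mathbb{R}$. So the law of $|\sigma_x|$ is
its a priori law reweighted by $\cosh(bs)$, which is nondecreasing in $|s|$. It
follows that $x$ is strong with conditional probability at least $\beta$. Now
fix the positions and reveal the spins one by one. If $B_k$ contains at least
$K$ particles, the number of strong ones stochastically dominates the binomial
variable above. The ball then fails to be full with probability at most
$\delta^4/2$. Adding the two bounds proves the lemma. \qed

\section{Existence of the limiting state}\label{S5}

\subsection{Proof of Lemma \ref{limit}}

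Here $z$ is fixed, and $c$ denotes constants that depend only on the model and
on $z$. Let $\pi_\Delta$ be the Poisson measure on $\Gamma(\Delta)$ with
intensity $dx\,\chi'(ds)$, where $\chi'(ds)=ze^{C(1+|s|^w)}\chi(ds)$. By (5),
both $\rho:=\chi'(\mathbb{R})$ and $\int e^{|s|}\chi'(ds)$ are finite. Lemma
\ref{stab} and $Z_n\geq1$ give $\mu_n\leq e^{\rho|\Lambda_n|}\pi_{\Lambda_n}$.
By Jensen's inequality, every measurable $G$ that is bounded below satisfies
\begin{equation}\label{jensen}
\mu_{2n}(G)\leq c|V_n|+\log\pi_{\Lambda_{2n}}(e^G).
\end{equation}

\smallskip\noindent\emph{Convergence.}
Let $A$ be an event depending only on $\gamma_{\Lambda_p}$, and let $n\geq p$,
$t>0$. Split $V_n$ into the $|V_p|$ residue classes modulo $2p+1$. Within one
class, the events $\theta_k^{-1}A$ are independent under $\pi_{\Lambda_{2n}}$.
Apply (\ref{jensen}) to $G=t\sum_k\mathbf 1_A\circ\theta_k$, with $k$ running
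over one class, and then sum over the classes. This gives
\[
\nu_n(A)\leq|V_p|\,\frac{c+e^t\pi_{\Lambda_p}(A)}{t}.
\]
Since $t$ is arbitrary, the marginals of the $\nu_n$ in $\Lambda_p$ have
uniformly integrable densities with respect to $\pi_{\Lambda_p}$. By the
Dunford--Pettis theorem and a diagonal argument, along a subsequence these
densities converge weakly in $L^1$ for every $p$. The limits are consistent, so
Kolmogorov's extension theorem provides a probability measure $\nu$ with
$\nu_n(f)\to\nu(f)$ for all bounded local $f$.

\smallskip\noindent\emph{Temperedness.}
Put $Y_k=\sum_{x\in\gamma_k}(1+|\sigma_x|)$. For $G=\sum_kY_k$, the logarithm
in (\ref{jensen}) equals $|\Lambda_{2n}|\int(e^{1+|s|}-1)\chi'(ds)$. Hence
\begin{equation}\label{first}
\mu_{2n}\Bigl(\sum_kY_k\Bigr)\leq c|V_n| .
\end{equation}
Thus $\nu_n(Y_k)\leq c$ for all $k$, and by truncation $\nu(Y_k)\leq c$. By the
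Borel--Cantelli lemma, $\nu$-almost surely $Y_k\leq|k|^{d+1}$ for all but
finitely many $k$. This implies (\ref{temp}).

\smallskip\noindent\emph{The DLR equations.}
We verify them in Ruelle's form \cite{Ru}. Fix a bounded Borel set $\Delta$.
For $L\geq R$, let $U_L(\eta|\xi)$ be defined as $U(\eta|\xi)$, but with only
the particles of $\xi$ within distance $L$ of $\Delta$ retained. The omitted
terms add up to $-T_L$, where
\[
T_L(\gamma)=\sum_{x\in\gamma_\Delta}\
\sum_{y\in\gamma:\ \mathrm{dist}(y,\Delta)>L}\Phi_-(x-y).
\]
In particular, $U_L$ decreases to $U_\infty:=U$ as $L\to\infty$. The following
lemma is trivial when $\Phi$ has finite range, since then $T_L=0$ for large
$L$. The general case is proved in Subsection \ref{tailsec}.

\begin{lemma}\label{tail}
$\varepsilon_L:=\sup_n\nu_n(1\wedge T_L)\to0$ as $L\to\infty$.
\end{lemma}

For measurable $f\geq0$, put
\[
P_Lf(\gamma)=\mathbf 1\{\gamma_\Delta=\emptyset\}
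\int f(\eta\cup\gamma)\,e^{-U_L(\eta|\gamma)}\lambda_\Delta(d\eta).
\]
For large $n$, all the sets $\Delta+lk$ with $k\in V_n$ lie in
$\Lambda_{2n-1}$, where there is no field. Then (\ref{mu}) and the
factorization of $\lambda$ give $\nu_n(e^{-T_L}f)=\nu_n(P_Lf)$.

Let $f$ be local with $0\leq f\leq1$, and let
$f_b=f\,\mathbf 1\{U_L(\gamma_\Delta|\gamma_{\Delta^c})\geq-b\}$. Both $f_b$
and $P_Lf_b$ are bounded and local. Since $1-e^{-T_L}\leq1\wedge T_L$, passing
to the limit in $n$ gives
\[
|\nu(f_b)-\nu(P_Lf_b)|\leq\varepsilon_L .
\]
Let $b\to\infty$ and then $L\to\infty$. By monotone convergence,
$\nu(f)=\nu(P_\infty f)$. Local events determine a finite measure, so under
$\nu$ the pair $(\gamma_\Delta,\gamma_{\Delta^c})$ has the law
\[
e^{-U(\eta|\xi)}\lambda_\Delta(d\eta)\,\nu^0(d\xi),
\]
where $\nu^0$ is the restriction of $\nu$ to $\{\gamma_\Delta=\emptyset\}$. The
second marginal $Z_\Delta(\xi)\nu^0(d\xi)$ has mass one. Hence
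$Z_\Delta<\infty$ almost surely, and the conditional law of $\gamma_\Delta$ is
the required one. This proves Lemma \ref{limit}. \qed

\subsection{Proof of Lemma \ref{tail}}\label{tailsec}

We first check that $I_L:=\int_{|x|>L}\Phi_-(x)\,dx\to0$. Take a Poisson
process of unit intensity in $\Lambda_n$, and delete every point that has
another one within distance $r$. By (1) and (3), the sum of $\Phi_-$ over the
surviving pairs is at most $B_\Phi$ times the number of points. Two points at
distance greater than $r$ both survive with probability at least
$e^{-2\kappa}$, where $\kappa$ is the volume of a ball of radius $r$. Taking
expectations,
\[
\tfrac12e^{-2\kappa}\iint_{\Lambda_n\times\Lambda_n}
\mathbf 1\{|x-y|>r\}\,\Phi_-(x-y)\,dx\,dy\leq B_\Phi|\Lambda_n| .
\]
Dividing by $|\Lambda_n|$ and letting $n\to\infty$ gives $I_r<\infty$. Hence
$I_L\to0$.

Now let $L$ exceed the diameter of a cell, and order the cells of
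$\Lambda_{2n}$ lexicographically. Put
\[
g_k=1\wedge\sum_{x\in\gamma_k}\ \sum_{j<k}\ \sum_{y\in\gamma_j}
\mathbf 1\{|x-y|>L\}\,\Phi_-(x-y).
\]
Let $\bar g_k$ be the mean of $g_k$ when $\gamma_k$ is integrated against
$\pi_{\Xi_k}$ and the earlier cells are kept fixed. Dropping the truncation at
$1$ shows that $\sum_k\bar g_k\leq\rho I_LN(\gamma)$. For $t>0$ we have
$e^{tg_k}\leq1+e^tg_k$, so the integral of $\exp(tg_k-e^t\bar g_k)$ against
$\pi_{\Xi_k}$ is at most $1$. Integrating out the cells from the last to the
first, we find $\pi_{\Lambda_{2n}}(e^G)\leq1$ for
$G=\sum_k(tg_k-e^t\bar g_k)$. By (\ref{jensen}) and (\ref{first}),
\[
\frac1{|V_n|}\sum_{k\in V_{2n}}\mu_{2n}(g_k)\leq\frac{c\,(1+e^tI_L)}{t}.
\]
The same bound holds for the functions $g_k'$ defined with the reversed order.
Finally, $(1\wedge T_L)\circ\theta_k$ is at most the sum of $g_j+g_j'$ over the
cells $\Xi_j$ that meet $\Delta+lk$. If $\Delta$ meets $n_\Delta$ cells, it
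follows that
\[
\varepsilon_L\leq2n_\Delta\,c\,(1+e^tI_L)/t .
\]
Let $L\to\infty$ and then $t\to\infty$. \qed

\end{document}
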